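# The remainder in the Weyl law on Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that the drift Laplacian of every complete Ricci shrinker satisfies the Weyl law, with relative error $o(1)$. We prove that the relative error is $O(\lambda^{-1/2})$, with a constant depending only on dimension and entropy. This is sharp on spheres. On every noncompact shrinker we save a further power of $\lambda$. Under Euclidean volume growth we obtain $O(\lambda^{-1})$, which is sharp on the Gaussian shrinker. No curvature assumption is made.

## 1. Results

Let $(M^n,g,f)$, $n\ge2$, be a complete connected Ricci shrinker:
$$\operatorname{Ric}+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .$$
Fix $Y$ such that the entropy $\log\int_M(4\pi)^{-n/2}e^{-f}$ is at least $-Y$. Constants $C,c>0$ depend only on $n$, $Y$ and any parameters shown as subscripts.

The drift Laplacian $L=-\Delta+\nabla_{\nabla f}$ on $L^2(e^{-f}dv)$ is unitarily equivalent to
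$$H=e^{-f/2}Le^{f/2}=-\Delta+V,\qquad V=\tfrac14(f+R-n),$$
on $L^2(dv)$. It has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$. With $\omega_n$ the volume of the Euclidean unit ball, put
$$N(\lambda)=\#\{j:\lambda_j<\lambda\},\qquad \Phi(\lambda)=\frac{\omega_n}{(2\pi)^n}\int_M(\lambda-V)_+^{n/2},\qquad F(s)=\operatorname{Vol}\{f<s\}.$$
For $\lambda\ge n$ one has $\Phi(\lambda)\asymp\lambda^{n/2}F(\lambda)$, by (2.2) below.

**Previous results.** On a fixed compact shrinker, the classical theorem of Avakumović, Levitan and Hörmander [Hö] gives $N/\Phi=1+O(\lambda^{-1/2})$, with a constant depending on the metric. On noncompact manifolds, Dai–Yan [DY] and Braverman–Dai–Yan [BDY] proved Weyl laws under assumptions on the geometry at infinity. For general shrinkers, He [He] found the order of growth of $\lambda_j$ in terms of volume growth. The best general result I know is Yan's theorem [Y] that $N/\Phi\to1$ on every shrinker. It gives no rate.

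**New results.** Define
$$\varepsilon(\lambda)=\frac1{F(\lambda)}\int_{\{f<\lambda\}}(1+f)^{-1/2}\ \in\ \big[\tfrac12\lambda^{-1/2},\,1\big].$$

**Theorem 1.** *For every shrinker and every $\lambda\ge n$,*
$$|N(\lambda)-\Phi(\lambda)|\le C\lambda^{n-1},\tag{A}$$
$$|N(\lambda)-\Phi(\lambda)|\le C\lambda^{\frac{n-1}2}F(\lambda)\,\varepsilon(\lambda)^{1/3}\log\frac2{\varepsilon(\lambda)}.\tag{B}$$

Let $\mathcal V=\lim_{r\to\infty}\operatorname{Vol}B(p,r)/(\omega_nr^n)$ be the asymptotic volume ratio, which exists by [CLY].

**Corollary 2.** *For $\lambda\ge n$, the relative error $|N/\Phi-1|$ satisfies the following bounds.*

| Shrinker | Relative error | Sharp on |
|---|---|---|
| arbitrary | $C\lambda^{-1/2}$ | $S^n$ |
| noncompact | $C\lambda^{-\frac12-\frac1{6n}}\log\lambda$ | |
| $F(s)\asymp s^{d/2}$ for some $d\ge1$ | $O(\lambda^{-2/3}\log^2\lambda)$ | |
| $\mathcal V>0$ | $C\,\mathcal V^{-1}\lambda^{-1}$ | $\mathbb R^n$ |

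*Moreover, for every shrinker and every $\delta>0$,*
$$\Big|N(\lambda)-\mathcal V\,\frac{(2\lambda)^n}{n!}\Big|\le C_\delta\lambda^{n-1+\delta}.$$

I do not claim that the two middle exponents are optimal.

The geometric input is a bound on averages of the curvature radius $r_{\rm Rm}$, defined in §2.

**Theorem 3.** *For $0<q<4$ and $s\ge n$,*
$$\int_{\{f<s\}}|\mathrm{Rm}|^{q/2}\le\int_{\{f<s\}}r_{\rm Rm}^{-q}\le C_qF(s).$$

Li–Wang [LW2, Theorem 1.7] bound these integrals by $C_qs^{(n+2-q)/2}$, which does not take the actual volume growth into account. Yan [Y] proved $\operatorname{Vol}\{f<s,\ r_{\rm Rm}\le As^{-1/2}\}=o(F(s))$ for fixed $A$. Theorem 3 improves this to $O(s^{-2+\delta}F(s))$.

**Method.** We prove Theorem 3 by packing heat-kernel neighbourhoods in spacetime, in the manner of Bamler [B]. We then integrate a pointwise Weyl law, proved at each point at its own regularity scale, as in Ivrii's multiscale method [I]. This gives (A) and the rate $\lambda^{-1/2}$. The gain in (B) comes from the fact that the radial derivative almost commutes with $H$ where $f$ is large. We exploit this through a trace identity in the spirit of the sum rules of [HS].

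## 2. Quoted results

**(Q1) Potential and volume** [Ch, CZ, HM, CLY]. We have $0\le R\le f$ and
$$\Delta f=\tfrac n2-R,\qquad \nabla R=2\operatorname{Ric}(\nabla f),\qquad \Delta R-\langle\nabla f,\nabla R\rangle=R-2|\operatorname{Ric}|^2 .$$
If $p$ minimizes $f$, then $|2\sqrt f-d(p,\cdot)|\le C$. Also $F(s)\le Cs^{n/2}$ for $s\ge1$. The function $S(s)=\int_{\{f<s\}}R$ satisfies $S\le\frac n2F$ and, in the sense of distributions,
$$\frac d{ds}\Big[s^{-n/2}\Big(F-\frac Ss\Big)\Big]=-s^{-n/2-1}\Big(1-\frac{n+2}{2s}\Big)S.\tag{2.1}$$
Consequently
$$F(n)\ge c,\qquad F(s')\le2(s'/s)^{n/2}F(s)\quad(s'\ge s\ge n).\tag{2.2}$$
The first inequality is Markov's inequality applied to $\int fe^{-f}=\frac n2\int e^{-f}$. If $M$ is noncompact, then $F(s)\ge c\sqrt s$ for $s\ge n$ ([MW]; [LW1, Theorem 2] for the constant).

**(Q2) Noncollapsing** [LW1, Theorem 1; LW2, Theorem 1.2]. For $n\ge3$ and $u\in C_c^\infty(M)$,
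$$\|u\|_{2n/(n-2)}^2\le C\int(4|\nabla u|^2+Ru^2).$$
If $R\le r^{-2}$ on $B(x,r)$, then $\operatorname{Vol}B(x,r)\ge cr^n$.

**(Q3) The Ricci flow** [LW1, Theorems 5–7; LW2, §§2–3]. Let $\Psi_t$ be the flow of $\nabla f/(1-t)$ with $\Psi_0=\mathrm{id}$. Then $g(t)=(1-t)\Psi_t^*g$, $t<1$, is a Ricci flow. The function $\mathcal F=(1-t)f\circ\Psi_t$ satisfies
$$|\nabla\mathcal F|^2\le\mathcal F,\qquad\partial_t\mathcal F=-(1-t)R,\qquad(\partial_t-\Delta)\mathcal F=-\tfrac n2 .$$
The conjugate heat kernel measures $\nu_{x,t;t'}$, $t'<t$, are probability measures with the following properties.

- The density of $\nu_{x,t;t'}$ with respect to $dv_{t'}$ is at most $C(t-t')^{-n/2}$.
- $\iint d_{t'}^2\,d\nu_{x,t;t'}\,d\nu_{x,t;t'}\le H_n(t-t')$, where $H_n=(n-1)\pi^2/2+4$.
- The Wasserstein distance $W_1^{t'}(\nu_{x,t;t'},\nu_{x_0,t_0;t'})$ is nondecreasing in $t'$.

The maximum principle holds for heat subsolutions that are bounded above. Compare $\mathcal F+\frac n2(t-t')$ with the bounded heat solution with initial value $\min\{\mathcal F(\cdot,t'),i\}$, and let $i\to\infty$. This gives
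$$\int\mathcal F(\cdot,t')\,d\nu_{x,t;t'}\le\mathcal F(x,t)+\tfrac n2(t-t').\tag{2.3}$$

**(Q4) Curvature radius** [LW2, Theorem 6.23]. Let $r_{\rm Rm}(x,t)$ be the supremum of all $r$ such that $|\mathrm{Rm}|\le r^{-2}$ on $B_t(x,r)\times([t-r^2,t+r^2]\cap(-\infty,1))$. It is $1$-Lipschitz in $x$, or identically infinite. Write $r_{\rm Rm}(x)=r_{\rm Rm}(x,0)$.

Let $P^*(x_0,t_0;r)$ be the set of $(x,t)$ with $t<1$, $|t-t_0|\le r^2$, and $W_1^{t'}(\nu_{x,t;t'},\nu_{x_0,t_0;t'})<r$ at $t'=t_0-r^2$. Then for $0<q<4$,
$$\iint_{P^*(x_0,t_0;r)}r_{\rm Rm}^{-q}\,dv_t\,dt\le C_qr^{n+2-q}.$$

## 3. Integrals of the curvature radius

**Lemma 4.** *For $0<q<4$ and $1\le T\le s$,*
$$\int_{-T}^0\int_{\{\mathcal F(\cdot,t)<s\}}r_{\rm Rm}^{-q}\,dv_t\,dt\le C_qT^{\frac{n+2-q}2}F(ns/T).$$

*Proof.* Put $t_*=-2T$ and $\sigma=2\sqrt{H_nT}$. Let $(x,t)$ lie in the domain of integration, and let $\nu=\nu_{x,t;t_*}$. By (Q3) there is a point $z$ with $\int d_{t_*}^2(z,\cdot)\,d\nu\le\sigma^2/2$. Then $W_1^{t_*}(\nu,\delta_z)<\sigma$, and the ball $B_{x,t}=B_{t_*}(z,\sigma)$ has $\nu(B_{x,t})\ge\frac12$. The density bound gives
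$$\operatorname{Vol}_{t_*}B_{x,t}\ge cT^{n/2}.$$

By (2.3), $\inf_{B_{x,t}}\mathcal F(\cdot,t_*)\le2(s+nT)$. Since $\sqrt{\mathcal F}$ is $\frac12$-Lipschitz, $B_{x,t}\subset\{\mathcal F(\cdot,t_*)<Cs\}$. By self-similarity and (2.2), this set has volume
$$(1+2T)^{n/2}F\big(Cs/(1+2T)\big)\le CT^{n/2}F(ns/T).$$
A maximal disjoint family of balls $B_{x_i,t_i}$ therefore has at most $CF(ns/T)$ members.

Each $B_{x,t}$ meets some $B_{x_i,t_i}$, so $W_1^{t_*}(\nu_{x,t;t_*},\nu_{x_i,t_i;t_*})<4\sigma$. Since $t_i-16\sigma^2\le t_*$, monotonicity of $W_1$ gives $(x,t)\in P^*(x_i,t_i;4\sigma)$. Now sum (Q4) over $i$. ∎

*Proof of Theorem 3.* Self-similarity gives $r_{\rm Rm}(x,t)=\sqrt{1-t}\;r_{\rm Rm}(\Psi_tx)$. Hence for $-1\le t\le0$,
$$\int_{\{\mathcal F(\cdot,t)<2s\}}r_{\rm Rm}^{-q}\,dv_t\ge c\int_{\{f<s\}}r_{\rm Rm}^{-q}\,dv.$$
Integrate in $t$, and apply Lemma 4 with $T=1$ and (2.2). ∎

We need two more estimates, for $s\ge n$. The first is
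$$\int_{\{f<s\}}r_{\rm Rm}^{-q}\le C_qs^{(n-q)/2}\qquad(0<q<2).\tag{3.1}$$
The set where $r_{\rm Rm}>\sqrt s$ contributes at most $s^{-q/2}F(s)$. On the rest we thicken the time slice, as in [Y, §4].

Suppose $f(x)<s$, $\ell=r_{\rm Rm}(x)\le\sqrt s$ and $-\ell^2<t\le0$. Then $R(x,t)\le C\ell^{-2}$, so $\mathcal F(x,t)<Cs$. Also $r_{\rm Rm}(x,t)\le C\ell$. Indeed, if $2\ell\le r<r_{\rm Rm}(x,t)$, then the metrics on the parabolic neighbourhood of radius $r$ about $(x,t)$ are uniformly equivalent. That neighbourhood thus contains the one of radius $cr$ about $(x,0)$, and so $cr\le\ell$.

Since $dv_t\ge dv$, the remaining part of the integral is at most
$$C\int_{-s}^0\int_{\{\mathcal F<Cs\}}r_{\rm Rm}^{-q-2}\,dv_t\,dt.$$
Lemma 4 with $T=s$ gives (3.1).

The second estimate is
$$\int_{\{f<s\}}|\operatorname{Ric}|^2\le Cs^{1/4}F(s).\tag{3.2}$$
Let $\zeta$ be a cutoff function of $f/s$, equal to $1$ on $\{f\le s\}$ and $0$ on $\{f\ge2s\}$. By (Q1),
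$$2\int\zeta|\operatorname{Ric}|^2=\int R\big(\zeta-\Delta\zeta-\operatorname{div}(\zeta\nabla f)\big)\le C\int_{\{f<2s\}}(R+R^2).$$
Now use $R^2\le(2s)^{1/4}R^{7/4}$ and Theorem 3 with $q=7/2$.

## 4. Local spectral estimates

In §§4–6 assume $n\ge4$. Fix $\lambda\ge n$ and put
$$k=\sqrt\lambda,\quad P=H/\lambda,\quad E_j=\lambda_j/\lambda,\quad\Omega=\{f<100\lambda\},\quad W=k^{n-1}F(\lambda).$$
Let $e_j$ be real orthonormal eigenfunctions of $H$. Write $\langle u\rangle=1+|u|$ and $\hat\nu(u)=\int e^{-iuE}d\nu(E)$.

We begin with standard bounds; compare [Y, §5].

**Lemma 5.** *At most $C\lambda^n$ indices satisfy $E_j\le4$. Summing over these indices,*
$$\sum e_j^2\le Ck^n\ \text{ on }M,\qquad\sum|\nabla e_j|^2\le Ck^{n+2}\ \text{ on }\Omega,\qquad\sum\int_{\{f\ge30\lambda\}}e_j^2\le C.$$

*Proof.* By (Q2) and Varopoulos' theorem [D, Theorem 2.4.2], $\|e^{-t(H+n/4)}\|_{L^2\to L^\infty}\le Ct^{-n/4}$. Taking $t=1/\lambda$ gives the first bound.

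Let $u$ be a unit vector in the spectral subspace $L\le4\lambda$. Write $u=e^{-L/\lambda}v$, so that $\|e^{-f/2}\nabla v\|_2\le Ck$. Since $\operatorname{Ric}+\nabla^2f\ge0$, we have the Bakry–Émery inequality $|\nabla e^{-tL}v|\le e^{-tL}|\nabla v|$ [BGL, §3.2]. Thus
$$e^{-f/2}|\nabla u|\le e^{-H/\lambda}\big(e^{-f/2}|\nabla v|\big)\le Ck^{n/2+1}.$$
As $|\nabla f|\le10k$ on $\Omega$, the second bound follows by duality.

For $\omega=\frac14\min\{f,i\}$, integration by parts gives
$$\int(V-\lambda_j-|\nabla\omega|^2)e^{2\omega}e_j^2\le0.$$
The bracket is at least $\frac3{16}f-\frac{17}4\lambda$. This is at least $\lambda$ on $\{f\ge28\lambda\}$, and at least $-5\lambda$ everywhere. Letting $i\to\infty$ yields $\int_{\{f\ge30\lambda\}}e_j^2\le5e^{-\lambda}<\frac12$. So the number of indices is at most $Ck^nF(30\lambda)\le C\lambda^n$, and the last bound follows. ∎

Fix $\chi\in C_c^\infty((-2,4);[0,1])$ with $\chi=1$ on $[-1,3]$. Define the localized Schrödinger kernel and its flat model:
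$$K_u(x,y)=\sum_j\chi(E_j)e^{-iuE_j}e_j(x)e_j(y),$$
$$K^0_u(x)=\Big(\frac k{2\pi}\Big)^n\int_{\mathbb R^n}\chi(p_x)e^{-iup_x}d\xi,\qquad p_x=|\xi|^2+V(x)/\lambda .$$
Stationary phase and $n\ge4$ give $|K_u^0|\le Ck^n\langle u\rangle^{-2}$.

**Proposition 6.** *There is $c_0=c_0(n,Y)\in(0,1)$ with the following property. Let*
$$\rho=c_0\min\{r_{\rm Rm},\sqrt{1+f}\}.$$
*If $x\in\Omega$, $d(x,y)\le\rho(x)$ and $|u|\le k\rho(x)$, then*
$$|K_u(x,y)|\le Ck^n\big(\langle u\rangle+k\,d(x,y)\big)^{-2},\tag{4.1}$$
$$|K_u(x,x)-K_u^0(x)|\le Ck^n(k\rho(x))^{-2}\langle u\rangle.\tag{4.2}$$

*Proof.* We use the usual WKB construction, as in [BGT], and check that only local geometry enters.

By Shi's estimates [Sh], (Q2) and the injectivity radius estimate of [CGT], there is $c_1<\frac14$ with the following property. For $\ell=c_1\min\{r_{\rm Rm}(x),\sqrt{1+f(x)}\}$, the metric $\ell^{-2}g$ has injectivity radius greater than $4$ at $x$. In normal coordinates on the ball $B_4$, it lies between $\frac12\delta_{ij}$ and $2\delta_{ij}$, and each of its derivatives is uniformly bounded.

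We shall take $\rho(x)=t_0\ell/2$, with $t_0=t_0(n,Y)\le1$ chosen below. Put $h=1/(k\ell)$. If $h>1$, both claims follow from Lemma 5, so assume $h\le1$.

For the rest of the proof use the metric $\ell^{-2}g$, and renormalize the $e_j$. Then $k^n$ is replaced by $h^{-n}$, and $k\,d(x,y)$ by $|y|/h$. Also $P=-h^2\Delta+v$ with $v=V/\lambda$. The function $v$ and each of its derivatives are uniformly bounded on $B_4$. This follows from the soliton equations, Shi's estimates and $k^{-1}\le\ell\le Ck$.

*Step 1: the parametrix.* Take an even $\beta\in C_c^\infty(\{|\xi|<5\})$ equal to $1$ for $|\xi|\le4$. Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $|t|\le t_0$, $y\in B_2$ and $|\xi|\le6$, solve by characteristics
$$\partial_t\varphi+|\nabla\varphi|^2+v=0,\qquad\varphi|_{t=0}=y\cdot\xi,$$
$$(\partial_t+2\nabla\varphi\cdot\nabla+\Delta\varphi)b_j=i\Delta b_{j-1},\qquad b_{-1}=0,\quad b_j|_{t=0}=\delta_{j0}\,\beta(\xi).$$
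Put $b(t,y,\xi;h)=\sum_{j\le J}h^jb_j$ and
$$Z_t(y)=\zeta(y)(2\pi h)^{-n}\int e^{i\varphi/h}\,b\,d\xi .$$
Write $\varphi=y\cdot\xi-t\,q(t,y,\xi)$. For small $t_0$, the function $q$ is uniformly convex in $\xi$, and $|\partial_\xi\varphi|\ge\frac12$ for $|y|\ge1$. Hence $(ih\partial_t-P)Z_t$ is smaller than any prescribed power of $h$, in any prescribed $C^m$ norm, once $J$ is large.

Interior elliptic estimates give $\sup_{B_1}|w|\le Ch^{-C}\sum_{m\le n}\|P^mw\|_2$. Since $e^{-itP/h}$ is unitary and commutes with $P$, Duhamel's formula shows, for a fixed large $J$, that
$$\sup_{B_1}|e^{-itP/h}Z_0-Z_t|\le C\qquad(|t|\le t_0).\tag{4.3}$$
The same elliptic estimate gives $\sup_{B_1}|e^{-iuP}Z_0|\le Ch^{-C}$ for all real $u$.

*Step 2: decay.* At $t=hu$ the phase is $y\cdot\xi/h-uq$. Stationary phase bounds the integral by $C\langle u\rangle^{-n/2}$. When $|y|/h\ge C\langle u\rangle$, we instead integrate by parts twice. Together these give
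$$|Z_{hu}(y)|\le Ch^{-n}(\langle u\rangle+|y|/h)^{-2}.\tag{4.4}$$

*Step 3: the diagonal.* We have $Z_{hu}(0)=(2\pi h)^{-n}G(u;hu,h)$, where
$$G(u;t,\tau)=\int e^{-iuq(t,0,\xi)}\,b(t,0,\xi;\tau)\,d\xi .$$
By uniqueness, the substitution $(t,\xi)\mapsto(-t,-\xi)$ sends $\varphi$ to $-\varphi$ and $b_j$ to $(-1)^jb_j$. So $G$ is even in the pair $(t,\tau)$, and $m(t)=\min_\xi q(t,0,\xi)$ is smooth and even.

Since $q(0,0,\xi)=|\xi|^2+v(0)$, the Morse lemma gives a change of variables, smooth in $t$ and close to the identity, with $q(t,0,\xi)=m(t)+|\xi'|^2$. Hence $e^{ium(t)}G$ and its $(t,\tau)$-derivatives of order at most two are $O(\langle u\rangle^{-2})$. By evenness,
$$|G(u;t,\tau)-G(u;0,0)|\le C(t^2+\tau^2+|u|t^2)\langle u\rangle^{-2}.$$
Therefore
$$\Big|Z_{hu}(0)-(2\pi h)^{-n}\int\beta\,e^{-iup_x}d\xi\Big|\le Ch^{2-n}\langle u\rangle.\tag{4.5}$$

*Step 4: inserting $\chi$.* For $|u|\le t_0/(2h)$, use
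$$\chi(P)e^{-iuP}=\frac1{2\pi}\int\hat\chi(s)e^{-i(u-s)P}ds .$$
Applied to $Z_0$, the range $|s|>t_0/(2h)$ contributes $O(1)$ on $B_1$. The bounds (4.4) and (4.5) are preserved by convolution in $u$ with a Schwartz function. Errors of size $O(1)$ are smaller than both bounds. Since $\beta\chi(p_x)=\chi(p_x)$, we obtain the required estimates for
$$\big(\chi(P)e^{-iuP}Z_0\big)(y)=\sum_j\chi(E_j)e^{-iuE_j}\langle Z_0,e_j\rangle\,e_j(y).$$

Finally, $\langle Z_0,e_j\rangle=[\beta(-ih\partial)(\zeta\sqrt{\det g}\,e_j)](0)$. For $E_j\le4$, the operator $P-E_j$ is uniformly elliptic on $|\xi|\ge3$ and annihilates $e_j$. The semiclassical elliptic estimate [DZ, Theorem E.33] therefore gives
$$|\langle Z_0,e_j\rangle-e_j(0)|\le Ch^{n}\|e_j\|_{L^2(B_3)}.$$
By Cauchy–Schwarz and Lemma 5, replacing $\langle Z_0,e_j\rangle$ by $e_j(0)$ changes the sum by $O(1)$. ∎

The function $\rho$ is $1$-Lipschitz, and $|\mathrm{Rm}|\le\rho^{-2}$. Theorem 3, (3.1) and (Q1) give, for $s\ge n$,
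$$\int_{\{f<s\}}(1+\rho^{-1})^3\le CF(s),\qquad\int_{\{f<s\}}\rho^{-1}\le Cs^{\frac{n-1}2}.\tag{4.6}$$

## 5. The pointwise Weyl law and proof of (A)

Fix an even Schwartz function $\eta$ with $\operatorname{supp}\hat\eta\subset[-1,1]$ and $\hat\eta=1$ near $0$. Fix a smooth nonincreasing $\Theta$ with $\Theta=1$ on $(-\infty,-1]$ and $\Theta(t)+\Theta(-t)=1$. Given $E_*\in[\frac34,\frac54]$ and $U\ge4$, put
$$\Theta_U(E)=\chi(E)\,\Theta(U(E-E_*)),\qquad\Theta_\infty=\chi\,\mathbf 1_{(-\infty,E_*)}.$$
Then $|\hat\Theta_U(u)|\le C\langle u\rangle^{-1}$, uniformly in $U$.

**Lemma 7.** *Let $\nu$ be a finite positive measure on $[0,4]$. Let $0<h\le1$ and $A=\int_{|u|\le1/h}|\hat\nu|\,du$. Then $\nu(I)\le CA(|I|+h)$ for every interval $I$. For $4\le U\le\infty$,*
$$\Big|\int\Theta_U\,d\nu-\frac1{2\pi}\int\hat\Theta_U(-u)\,\hat\eta(hu)\,\hat\nu(u)\,du\Big|\le CAh\min\{1,(Uh)^2\}.$$

*Proof.* Take a Schwartz function $\eta_+\ge\mathbf 1_{[-1,1]}$ with Fourier support in $[-1,1]$. For every $E_0$ we have $\int\eta_+((E-E_0)/h)\,d\nu\le CAh$. This proves the first claim.

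The second concerns the $\nu$-integral of $\Theta_U-\Theta_U*\eta_h$, where $\eta_h=h^{-1}\eta(\cdot/h)$. All moments of $\eta$ of positive order vanish, so this function is bounded by $C\min\{1,(Uh)^4\}$.

If $E\in[0,4]$ and $|E-E_*|\ge2/U$, then $\Theta_U$ is constant within distance $|E-E_*|/4$ of $E$. This gives the bound $C(h/|E-E_*|)^4$, which for the remaining $E$ follows from the previous bound. Taking a geometric mean,
$$|\Theta_U-\Theta_U*\eta_h|\le C\min\{1,(Uh)^2\}\,(1+|E-E_*|/h)^{-2}\quad\text{on }[0,4].$$
Integrate this using the first claim. ∎

For $x\in\Omega$, apply the lemma to $\nu=\sum\chi(E_j)e_j(x)^2\delta_{E_j}$ with $h=1/(k\rho(x))$. By (4.1), $A\le Ck^n$. Hence for intervals $I\subset[0,2]$,
$$\sum_{E_j\in I}e_j(x)^2\le Ck^{n-1}\big(k|I|+\rho(x)^{-1}\big).\tag{5.1}$$
By (4.1) and (4.2), replacing $\hat\eta(hu)K_u(x,x)$ by $K_u^0(x)$ in the Fourier integral costs at most
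$$Ck^n\int\min\{h^2,\langle u\rangle^{-3}\}\,du\le Ck^nh^{4/3}.$$
Thus
$$\Big|\sum_j\Theta_U(E_j)e_j(x)^2-\Big(\frac k{2\pi}\Big)^n\int\Theta_U(p_x)\,d\xi\Big|\le Ck^n\big(h^{4/3}+h\min\{1,(Uh)^2\}\big).\tag{5.2}$$
When $h>1$, the left sides of (5.1) and (5.2) are at most $Ck^n$ by Lemma 5. So both estimates hold on all of $\Omega$, and the left side of (5.2) is always at most $Ck^nh$.

Take $U=\infty$ and $E_*=1$, and integrate over $\Omega$. Outside $\Omega$ the flat term vanishes, and Lemma 5 controls the eigenfunctions. By (4.6),
$$|N(\lambda)-\Phi(\lambda)|\le C+Ck^{n-1}\int_\Omega\rho^{-1}\le C\min\{\lambda^{n-1},W\}.\tag{5.3}$$
This proves (A).

We also record a gradient version of (5.1). Write $\partial u=(\nabla u,ku)$. If $f(x)\le60\lambda$ and $I\subset[0,2]$, then
$$\sum_{E_j\in I}|\partial e_j(x)|^2\le Ck^{n+1}\big(k|I|+\rho(x)^{-1}\big).\tag{5.4}$$
For $k\rho(x)\le1$ this follows from Lemma 5. Otherwise it follows from (5.1) and the interior estimate $|\nabla e_j(x)|^2\le Ck^{n+2}\int_{B(x,1/2k)}e_j^2$.

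## 6. Proof of (B)

Write $\varepsilon=\varepsilon(\lambda)$ and put
$$\theta=\varepsilon^{1/3},\qquad\Lambda=\log(2/\varepsilon),\qquad a=k\theta,\qquad U_0=k\theta^{1/2}.$$
Choose $U_1\in[k/\theta,2k/\theta)$ so that $U_1/U_0$ is a power of $2$. We shall often use
$$(2k)^{-1}\le\theta^3\le1.\tag{6.1}$$
We must show $|N-\Phi|\le CW\theta\Lambda$. By (5.3) and (6.1), we may assume that $k$ is large.

We first note two weighted bounds:
$$\int_\Omega\frac{(1+\rho^{-1})^3}{\sqrt{1+f}}\le C\varepsilon F(\lambda),\qquad\int_\Omega\frac{1+|\operatorname{Ric}|^2}{\sqrt{1+f}}\le Ck^{1/2}\varepsilon F(\lambda).\tag{6.2}$$
Indeed, summing over $s_i=2^in<200\lambda$, $i\ge0$, we have
$$\frac{\mathbf 1_\Omega}{\sqrt{1+f}}\le C\sum_is_i^{-1/2}\mathbf 1_{\{f<s_i\}}\le C\,\frac{\mathbf 1_{\{f<200\lambda\}}}{\sqrt{1+f}}.$$
By (2.2), the last function has integral at most $C\varepsilon F(\lambda)$. Applying (4.6) and (3.2) at each $s_i$ gives (6.2).

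### Step 1. Reduction to a trace

Let $E_*=1\pm1/U_1$. The two resulting values of $\operatorname{tr}\Theta_{U_1}(P)$ bound $N(\lambda)$ from above and below.

Since $n\ge4$, the function $E\mapsto(E-V(x)/\lambda)_+^{n/2}$ has bounded second derivative on $[0,2]$. The symmetry of $\Theta$ then gives
$$\int\Theta_{U_0}(p_x)\,d\xi=\omega_n(1-V(x)/\lambda)_+^{n/2}+O(U_1^{-1}+U_0^{-2}).$$
Integrating (5.2), and using (4.6) and (6.1),
$$|\operatorname{tr}\Theta_{U_0}(P)-\Phi(\lambda)|\le Ck^nF(\lambda)\big(U_1^{-1}+U_0^{-2}+k^{-4/3}+U_0^2k^{-3}\big)\le CW\theta .$$
So it suffices to prove
$$|\operatorname{tr}\psi(P)|\le CW\theta\Lambda,\qquad\psi=\Theta_{U_1}-\Theta_{U_0}.\tag{6.3}$$

The function $\psi$ is odd about $E_*$ and supported in $I_0=[E_*-U_0^{-1},E_*+U_0^{-1}]\subset[\frac12,\frac32]$. It therefore has a primitive $\phi$ supported in $I_0$, with $|\phi|\le C/U_0$. Let $\mathcal J=\{l:E_l\in I_0\}$. By (5.1), (4.6) and Lemma 5,
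$$\#\mathcal J\le CW\theta^{-1/2}.$$

### Step 2. A trace identity

Let $r=\varrho(f)$, where $\varrho'(s)=\zeta(s/\lambda)(1+s)^{-1/2}$. Here $\zeta$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,50]$ and vanishes on $[60,\infty)$. The vector field $X=\nabla r$ has compact support, and $|X|\le1$.

Let $\gamma_s$ be the flow of $X$, with Jacobian $J_s$. The skew-adjoint operator $D=\nabla_X+\frac12\Delta r$ generates the unitary group $e^{sD}u=J_s^{1/2}\,u\circ\gamma_s$. Put
$$B=(a-D)^{-1}=\int_0^\infty e^{-as}e^{sD}ds,\qquad Q=[H,D].$$
Then $B$ is normal, $\|B\|\le1/a$, and
$$[H,r]=-2D,\qquad[B,r]=B|X|^2B,\qquad\langle BDe_l,e_l\rangle=\|aBe_l\|^2-1 .$$
The last identity follows from $BD=aB-1$ and from $\langle Bu,u\rangle=a\|Bu\|^2$ for real $u$.

Define the finite-rank operator
$$T=\tfrac12\lambda^2[r,\phi(P)]-\lambda D\psi(P).$$
Multiply by $B$ and take traces. Since $\operatorname{tr}(B[r,\phi(P)])=\operatorname{tr}([B,r]\phi(P))$, we obtain
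$$\operatorname{tr}\psi(P)=\sum_l\psi(E_l)\|aBe_l\|^2-\frac\lambda2\operatorname{tr}\big(B|X|^2B\phi(P)\big)+\frac1\lambda\operatorname{tr}(BT).\tag{6.4}$$

Write $T_{jl}=\langle Te_l,e_j\rangle$, and similarly for other operators. We have $(\lambda_j-\lambda_l)r_{jl}=-2D_{jl}$ and $(\lambda_j-\lambda_l)D_{jl}=Q_{jl}$. In terms of divided differences,
$$T_{jl}=\lambda D_{jl}\big(\phi[E_j,E_l]-\psi(E_l)\big)=Q_{jl}\,\phi[E_j,E_l,E_l].\tag{6.5}$$

### Step 3. The first two terms of (6.4)

We claim that
$$\Big|\sum_l\psi(E_l)\|aBe_l\|^2\Big|\le CW\theta\Lambda,\qquad\sum_{l\in\mathcal J}\|aBe_l\|^2\le CW\theta^{1/2}\Lambda.\tag{6.6}$$
Given this, normality of $B$ bounds the second term of (6.4) by
$$C\lambda U_0^{-1}a^{-2}\,W\theta^{1/2}\Lambda=\frac{CW\Lambda}{k\theta^2}\le CW\theta\Lambda .$$

To prove (6.6), put $s_0=k^{-1/2}$ and $B_0=\int_0^{s_0}e^{-as}e^{sD}ds$. Then $\|aB-aB_0\|\le\exp(-ck^{1/6})$. So we may replace $B$ by $B_0$, with total error $O(1)$.

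Call a point $y$ *regular* if
$$f(y)<40\lambda,\qquad\rho(y)\ge2s_0,\qquad|X(y)|^2\ge\tfrac12.$$
Call $x$ *good* if $\gamma_s(x)$ is regular for all $s\in[0,s_0]$, and *bad* otherwise.

*Bad points.* Let $\mathcal B$ be the set of points within distance $s_0$ of some irregular point. At bad points $B_0u=B_0(\mathbf 1_{\mathcal B}u)$. Hence bad points contribute at most $\sum_{l\in\mathcal J}\int_{\mathcal B}e_l^2$ to each sum in (6.6).

Let $z\in\mathcal B$ with $f(z)<30\lambda$, and let $y$ be irregular with $d(y,z)\le s_0$. Then $f(y)<40\lambda$, so one of two cases occurs.

- If $\rho(y)<2s_0$, then $\rho(z)^{-2}\ge k/9$.
- Otherwise $|X|^2=(f-R)/(1+f)<\frac12$ at $y$. Then $f(y)<1+2R(y)\le C(1+\rho(z)^{-2})$.

In both cases $(1+\rho^{-2})/\sqrt{1+f}\ge c$ at $z$. By Lemma 5, (5.1) and (6.2),
$$\sum_{l\in\mathcal J}\int_{\mathcal B}e_l^2\le C+Ck^{n-1}\int_\Omega\frac{(\theta^{-1/2}+\rho^{-1})(1+\rho^{-2})}{\sqrt{1+f}}\le C+CW\varepsilon\theta^{-1/2}\le CW\theta .$$

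*Good points.* Let $x$ be good and $s,s'\in[0,s_0]$. Then $\rho(\gamma_sx)\ge\rho(x)/2\ge s_0$. Since $r$ is $1$-Lipschitz and increases along the flow at rate $|X|^2$,
$$\tfrac12|s-s'|\le d(\gamma_sx,\gamma_{s'}x)\le s_0.$$
Also $J_s\le C$, because $\Delta r=\varrho'(\frac n2-R)+\varrho''|\nabla f|^2\le C$.

Consider the positive measure $\nu_x=\sum_l\chi(E_l)\,|aB_0e_l(x)|^2\,\delta_{E_l}$. Its Fourier transform is
$$\hat\nu_x(u)=a^2\int_0^{s_0}\!\!\int_0^{s_0}e^{-a(s+s')}(J_sJ_{s'})^{1/2}K_u(\gamma_sx,\gamma_{s'}x)\,ds\,ds'.$$
For $|u|\le k\rho(x)/2$, estimate (4.1) gives
$$|\hat\nu_x(u)|\le Ck^na\int_0^\infty\frac{e^{-a\sigma}\,d\sigma}{(\langle u\rangle+k\sigma)^2}\le Ck^n\min\{\theta\langle u\rangle^{-1},\langle u\rangle^{-2}\}.$$
So Lemma 7 applies with $h=2/(k\rho(x))$ and $A\le Ck^n\theta\Lambda$. Its first part gives
$$\nu_x(I_0)\le Ck^{n-1}\theta\Lambda\big(\theta^{-1/2}+\rho(x)^{-1}\big).$$
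Since $\psi$ has mean zero and bounded variation, $|\hat\psi(u)|\le C\min\{|u|U_0^{-2},|u|^{-1}\}$. The second part of the lemma, applied with $U_0$ and with $U_1$, now gives
$$\Big|\int\psi\,d\nu_x\Big|\le Ck^{n-1}\theta\Lambda\,\rho(x)^{-1}+Ck^nU_0^{-2}\log U_0\le Ck^{n-1}\theta\Lambda\big(1+\rho(x)^{-1}\big).$$
The last inequality uses $k\theta^2\ge ck^{1/3}$. Integrating over good points and using (4.6) proves (6.6).

### Step 4. The commutator $Q$

Integration by parts gives
$$\langle Qu,v\rangle=\int\Big(2\nabla^2r(\nabla u,\nabla v)+\tfrac12\langle\nabla\Delta r,\nabla(uv)\rangle-X(V)\,uv\Big).$$
Put
$$w=(1+f)^{-1/2}(1+|\operatorname{Ric}|)\,\mathbf 1_{\{f\le60\lambda\}}.$$
We have $|\varrho^{(m)}(s)|\le C(1+s)^{1/2-m}$ for $m=1,2,3$. Together with $\Delta r=\varrho'(\frac n2-R)+\varrho''(f-R)$ and $\nabla R=2\operatorname{Ric}(\nabla f)$, this yields
$$|\nabla^2r|\le Cw,\qquad|\nabla\Delta r|\le Ckw,\qquad|X(V)|\le Ck^2w .$$
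Thus there is a bundle endomorphism $\mathsf M$ with
$$\langle Qu,v\rangle=\int\langle\mathsf M\,\partial u,\partial v\rangle,\qquad|\mathsf M|\le Cw.\tag{6.7}$$
By (5.4), Lemma 5 and (6.2), for intervals $I\subset[0,2]$,
$$\sum_{E_j\in I}\int w|\partial e_j|^2\le Ck^2W\varepsilon\,(1+k|I|),\qquad\sum_{E_j\le2}\int w^2|\partial e_j|^2\le Ck^{7/2}W\varepsilon.\tag{6.8}$$

### Step 5. The last term of (6.4)

We show that the trace norm of $T$ satisfies
$$\|T\|_1\le Ck^3W\theta^2.\tag{6.9}$$
Let $\Pi=\mathbf 1_{[0,2]}(P)$ and $\Pi^\perp=1-\Pi$.

*The block $\Pi T\Pi$.* Let $z$ be nonreal and $\tau=|\operatorname{Im}z|$. By (6.7), the operator $\Pi(P-z)^{-1}Q(P-z)^{-1}\Pi$ factors through two Hilbert–Schmidt operators of the form $w^{1/2}\partial(P-z)^{-1}\Pi$. Summing (6.8) over intervals of length $\tau$, we get
$$\|\Pi(P-z)^{-1}Q(P-z)^{-2}\Pi\|_1\le\frac C\tau\sum_{E_j\le2}\frac{\int w|\partial e_j|^2}{|E_j-z|^2}\le Ck^2W\varepsilon\,\frac{1+k\tau}{\tau^3}.$$

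Write $\phi=\sum_U\phi_U$ over $U=U_0,2U_0,\dots,U_1/2$, where $\phi_U(E)=U^{-1}\phi_*(U(E-E_*))$. Here $\phi_*$ is the compactly supported primitive of $\Theta(2t)-\Theta(t)$. By scaling, $\phi_U$ has an almost analytic extension $\tilde\phi_U$ supported in $|z-E_*|\le C/U$, with $|\bar\partial\tilde\phi_U|\le C(U\tau)^3$.

The Cauchy–Pompeiu formula gives
$$\phi_U[E,E',E']=\frac1\pi\int_{\mathbb C}\frac{\bar\partial\tilde\phi_U(z)}{(E-z)(E'-z)^2}\,dA(z).$$
Combining this with (6.5),
$$\|\Pi T\Pi\|_1\le Ck^2W\varepsilon\sum_U(U+k)\le Ck^2W\varepsilon\cdot\frac k\theta=Ck^3W\theta^2 .$$

*The other blocks.* Suppose $E_j>2$ or $E_l>2$. By (6.5), $T_{jl}=0$ unless the other index lies in $\mathcal J$. In all cases $|T_{jl}|\le C\lambda|D_{jl}|$. Decomposing into rows and columns,
$$\|T-\Pi T\Pi\|_1\le C\sum_{l\in\mathcal J}\|\lambda\Pi^\perp De_l\| .$$

For $l\in\mathcal J$ we have $\lambda\Pi^\perp De_l=(P-E_l)^{-1}\Pi^\perp Qe_l$. If $\|u\|=1$ and $v=(P-E_l)^{-1}\Pi^\perp u$, then $\|\partial v\|_2\le Ck$, since $E_l\le\frac32$ and $V\ge-n/4$. By duality and (6.7),
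$$\|\lambda\Pi^\perp De_l\|\le Ck\,\|w\,\partial e_l\|_2.$$
Cauchy–Schwarz and (6.8) now give
$$\|T-\Pi T\Pi\|_1\le Ck\,(W\theta^{-1/2})^{1/2}(k^{7/2}W\theta^3)^{1/2}=Ck^3W\theta^2\,(k\theta^3)^{-1/4}.$$
With (6.1), this proves (6.9).

Hence $|\lambda^{-1}\operatorname{tr}(BT)|\le\|T\|_1/(\lambda a)\le CW\theta$. Together with Step 3, this proves (6.3), and so (B) for $n\ge4$. ∎

## 7. Low dimensions and proof of Corollary 2

**Theorem 1 for $n=2,3$.** These shrinkers are classified; see [CCZ]. The compact ones are spherical space forms. Only finitely many of them have entropy at least $-Y$, so the classical remainder estimate [Hö] gives (A) and (B).

The noncompact ones are $\mathbb R^n$, $S^2\times\mathbb R$, and the two $\mathbb Z_2$-quotients of the latter.

- On $\mathbb R^n$ the eigenvalues are $m/2$, $m\ge0$, with multiplicity $\binom{m+n-1}{n-1}$. Both $N$ and $\Phi$ equal $(2\lambda)^n/n!+O(\lambda^{n-1})$.
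- On $S^2\times\mathbb R$ they are $\frac12(l(l+1)+m)$, with multiplicity $2l+1$ for each pair $l,m\ge0$. Summation gives $N=2\lambda^2+O(\lambda)$, while $\Phi=2(\lambda+\frac14)^2$.
- On the quotients one keeps the pairs with $l$ even, or with $l+m$ even. Then $N=\lambda^2+O(\lambda)$, and $\Phi$ is halved.

In each case $|N-\Phi|\le C\Phi/\lambda$, which implies (A) and (B). ∎

**Proof of Corollary 2.** The first row follows from (B), since $\varepsilon\le1$.

For the second row, (Q1) gives, for every $s\ge1$,
$$\varepsilon(\lambda)F(\lambda)\le Cs^{(n-1)/2}+s^{-1/2}F(\lambda).$$
Choosing $s=\max\{1,F(\lambda)^{2/n}\}$ gives $\varepsilon\le CF(\lambda)^{-1/n}$. If $M$ is noncompact, then $F(\lambda)\ge c\sqrt\lambda$. So $\varepsilon\le C\lambda^{-1/(2n)}$, and (B) applies.

For the third row, a dyadic decomposition gives $\varepsilon=O(\lambda^{-1/2}\log\lambda)$.

For the fourth row, let $s'\to\infty$ in (2.2). This gives $F(\lambda)\ge c\mathcal V\lambda^{n/2}$, so $\Phi\ge c\mathcal V\lambda^n$. Now use (A).

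For sharpness, $N$ has jumps of size comparable to $\lambda^{(n-1)/2}$ on $S^n$, and to $\lambda^{n-1}$ on $\mathbb R^n$. So no continuous main term can give a better order in the first or the fourth row.

Finally, let $0<\delta<1$. From $R\le f^{\delta/2}R^{1-\delta/2}$ and (3.1), we get $S(s)\le C_\delta s^{n/2-1+\delta}$. Integrating (2.1) from $s$ to $\infty$ gives
$$F(s)=\mathcal V\,\omega_n(4s)^{n/2}+O(s^{n/2-1+\delta})\qquad(s\ge n).$$
Since $S\le\frac n2F$, replacing $V$ by $f/4$ changes $\Phi$ by $O(\lambda^{n/2-1}F(\lambda))=O(\lambda^{n-1})$. Therefore
$$\Phi(\lambda)=\frac{n\,\omega_n}{2(2\pi)^n}\int_0^\lambda(\lambda-t)^{\frac n2-1}F(4t)\,dt+O(\lambda^{n-1})=\mathcal V\frac{(2\lambda)^n}{n!}+O(\lambda^{n-1+\delta}).$$
Estimate (A) completes the proof. ∎
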